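\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sub}{\subseteq}
\newcommand{\cco}{\overline{\rm co}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\iten}{\widehat{\otimes}_\varepsilon}
\newcommand{\pten}{\widehat{\otimes}_\pi}
\def\epsilon{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title[Tightness of spaces of measures and tensor products]{Countable tightness of spaces of measures and property~(C) in tensor products}
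\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, under the Proper Forcing Axiom (PFA), the space $P(K)$ of regular Borel probability measures on a countably tight compact space~$K$ is countably tight. We also show that under PFA: (i)~$C(K)$ has Corson's property~(C) if and only if $K$ is countably tight; (ii)~the injective tensor product $X\iten Y$ has property~(C) whenever the Banach spaces $X$ and $Y$ have it; (iii)~the same is true of the projective tensor product $X\pten Y$ if every operator from $X$ to~$Y^*$ is compact. Martin's axiom is not enough. It is consistent with MA+$\neg$CH that (i), (ii) and (iii) all fail and that $P(K)$ contains a copy of $[0,\omega_1]$ for some Fr\'echet-Urysohn compact space~$K$. Our main tool is a mean ergodic theorem, proved in ZFC, for maximal filters of sets of measures.
\end{abstract}

\maketitle

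\section{Introduction}\label{section:Intro}

A compact space $K$ lies, as the set of Dirac measures, inside the space $P(K)$ of its regular Borel probability measures. Several kinds of smallness pass from $K$ to $P(K)$: if $K$ is metrizable, Eberlein or Rosenthal, then so is~$P(K)$. Facts of this type lead to stability theorems for the injective tensor product of Banach spaces, because $X\iten Y$ is a subspace of $C(B_{X^*}\times B_{Y^*})$.

Countable tightness, and its convex counterpart, Corson's property~(C), have proved harder to handle. Their study in this setting was started by Pol~\cite{pol80,pol82}. He showed that $C(K)\iten Y$ has property~(C) if $Y$ has it and $K$ is Eberlein, and he asked whether property~(C) passes from $C(K)$ to $C(K\times K)=C(K)\iten C(K)$. Ruess and Werner \cite[Problem~2.7]{rue-wer} asked whether injective tensor products preserve the $w^*$-angelicity of the dual ball. Consistent negative answers were given by Koszmider and Silber~\cite{kos-sil} to the first question (under~$\diamondsuit$) and by Avil\'es, Mart\'inez-Cervantes, Rodr\'iguez and Rueda Zoca~\cite{amrr} to the second (under CH). Both rest on the next theorem, due to Plebanek and Sobota~\cite{ple-sob} for $C(K)$ spaces and proved in general in \cite[Corollary~7.7]{amrr}.

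\begin{theo}\label{theo:known}
Let $X$ be a Banach space with the bounded approximation property or the $1$-separable complementation property. If $(B_{X^*},w^*)$ carries a measure of uncountable Maharam type, then $X\iten X$ fails property~(C).
\end{theo}

For the same reason, under CH there is a first countable compact space $K$ such that $C(K)$ fails property~(C), namely the square of the Haydon-Kunen-Talagrand space (see \cite[Section~5]{neg}).

This obstruction disappears under MA+$\neg$CH, by a theorem of Fremlin~\cite{fre97}. The positive results known under forcing axioms compare two properties of one and the same convex set. Frankiewicz, Plebanek and Ryll-Nardzewski~\cite{fpr} proved under MA+$\neg$CH that $C(K)$ has property~(C) if and only if $P(K)$ is countably tight. Mart\'inez-Cervantes and Poveda~\cite{mar-pov} proved under PFA that a Banach space has property~(C) if and only if its dual ball is countably tight. These results do not tell us whether countable tightness can consistently pass from every compact set to its closed convex hull, nor whether property~(C) can be stable under injective tensor products. We answer both questions affirmatively.

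\begin{theo}[PFA]\label{theo:A}
If $K$ is a countably tight compact space, then $P(K)$ is countably tight and $C(K)$ has property~(C). If $X$ and $Y$ are Banach spaces with property~(C), then $X\iten Y$ has property~(C).
\end{theo}

There is also a second obstruction, unrelated to the Maharam type, which Martin's axiom does not remove.

\begin{theo}\label{theo:B}
The following statements hold under~$\diamondsuit$, and they are also consistent with MA+$\neg$CH:
\begin{enumerate}
\item[(i)] There is a Fr\'echet-Urysohn compact space~$K$, on which every measure has metrizable support, such that $[0,\omega_1]$ embeds into $P(K)$ and $C(K)$ fails property~(C).
\item[(ii)] There is a Banach space $X$ with property~(C) such that every operator from $X$ to $X^*$ is compact and neither $X\iten X$ nor $X\pten X$ has property~(C).
\end{enumerate}
\end{theo}

A passing remark in the introduction of the arXiv version of~\cite{kos-sil} says that the first assertion of Theorem~\ref{theo:A} follows from MA+$\neg$CH, by Fremlin's theorem and \cite[Theorem~3.2]{fpr}. However, the latter result has property~(C) of $C(K)$ as a hypothesis (see also \cite[Section~5.2]{ple-sob}), and Theorem~\ref{theo:B}(i) shows that the remark is not correct as stated. The theorems of~\cite{kos-sil} do not depend on it.

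We now describe the contents. Section~\ref{section:Preliminaries} contains the notation and the results that we quote.

In Section~\ref{section:Ergodic} we attach a probability space to a maximal filter of $\omega$-closed subsets of~$P(K)$. It plays the role of the invariant $\sigma$-algebra of a dynamical system, although no group is acting, and we prove a mean ergodic theorem for it (Theorem~\ref{theo:ergodic}).

In Section~\ref{section:Recurrence} we deduce a multiple recurrence inequality along chains of elementary submodels (Theorem~\ref{theo:recurrence}).

In Section~\ref{section:Tightness} we use this inequality to show that a certain poset, which adds an uncountable free sequence to~$K$, is proper. This gives the first assertion of Theorem~\ref{theo:A} (Theorem~\ref{theo:main} and Corollary~\ref{cor:CK}). Chains of models as side conditions are due to Todor\v{c}evi\'c~\cite{tod}. The use of maximal filters and their traces on models comes from the work on the Moore-Mr\'owka problem \cite{bal,bdfn,eis,fre88}. There one chooses a point over each model. Here we only have a measure over each model, and the ergodic theorem is what allows us to work with it.

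In Section~\ref{section:Tensor} we turn to tensor products and complete the proof of Theorem~\ref{theo:A}. We also see that the first part of Question~(a) in \cite[Section~8]{amrr} is undecidable, and so is the question of Ruess and Werner for spaces of density~$\omega_1$. Such independence statements are relative to the consistency of PFA.

Section~\ref{section:MA} is devoted to Theorem~\ref{theo:B}, and Section~\ref{section:Questions} lists some remaining problems.

\section{Preliminaries}\label{section:Preliminaries}

Compact spaces are Hausdorff and Banach spaces are real. Dual balls and sets of measures always carry the weak$^*$-topology. We write $\cco$ for the closed convex hull. We refer to \cite{rya} for tensor products and to \cite{jec} for set theory.

\subsection{Countable tightness and property~(C)}\label{subsection:tight}

For a subset $A$ of a compact space~$Z$, put
$$
	[A]:=\bigcup\{\overline{D}:\, D\sub A \text{ is countable}\}.
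$$
The set $A$ is {\em $\omega$-closed} if $A=[A]$. The set $[A]$ is always $\omega$-closed, and $Z$ is {\em countably tight} if all its $\omega$-closed subsets are closed. Continuous maps between compact spaces send $\omega$-closed sets to $\omega$-closed sets. The class of countably tight compact spaces contains the sequential ones and is stable under closed subspaces, continuous images and countable products (see \cite[5.9]{juh}).

A Banach space $X$ has {\em property~(C)} if a family of closed convex subsets of~$X$ has non-empty intersection as soon as all its countable subfamilies do. By Pol's theorem~\cite{pol80}, this happens if and only if $\overline{D}=[D]$ for all convex sets $D\sub B_{X^*}$. In particular, it happens if $B_{X^*}$ is countably tight.

\subsection{Measures}

A compact space $K$ belongs to the {\em class~MS} if $L_1(\nu)$ is separable for all $\nu\in P(K)$. We denote by $I(K)$ the set of continuous functions from $K$ to~$[0,1]$. For a probability measure~$\nu$ we put $I(\nu):=\{g\in L_\infty(\nu):0\leq g\leq 1\}$. If $\nu\in P(K)$, then $I(K)$ is dense in $I(\nu)$ for the norm of~$L_2(\nu)$. The inequality $|\prod a_i-\prod b_i|\leq\sum|a_i-b_i|$, for $a_i,b_i\in[0,1]$, will be used without mention.

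\subsection{Forcing axioms}

PFA states that, given a proper poset and $\omega_1$ dense subsets of it, some filter meets all of them. It implies MA+$\neg$CH, and it is consistent relative to a supercompact cardinal. To prove that a poset $\PP$ is proper it suffices to check the following, for a large regular cardinal~$\kappa$ and all countable $M^*\prec H(\kappa)$ containing $\PP$ and some fixed parameters: each $p\in\PP\cap M^*$ has an extension $p_0$ such that, if $D\in M^*$ is dense open and $q\in D$ extends~$p_0$, then $q$ is compatible with an element of $D\cap M^*$.

\begin{theo}\label{theo:quoted}
\begin{enumerate}
\item[(i)] {\rm (Fremlin \cite{fre97})} Under MA+$\neg$CH, a compact space outside the class~MS maps continuously onto $[0,1]^{\omega_1}$, and hence is not countably tight.
\item[(ii)] {\rm (Balogh \cite{bal})} Under PFA, countably tight compact spaces are sequential.
\item[(iii)] {\rm (Mart\'inez-Cervantes and Poveda \cite{mar-pov})} Under PFA, the dual ball of a Banach space with property~(C) is countably tight.
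\end{enumerate}
\end{theo}

\subsection{Maximal filters}

By a {\em maximal filter} on a compact space $Z$ we mean a maximal family $\cF$ of $\omega$-closed subsets of~$Z$ with the finite intersection property. It is stable under finite intersections, and it contains every $\omega$-closed set that meets all its members. We say that $\cF$ {\em converges} to~$z$ if it contains all closed neighborhoods of~$z$. In that case $z\in\overline{F}$ for all $F\in\cF$. By Zorn's lemma, if $A$ is $\omega$-closed and $z\in\overline{A}$, then some maximal filter contains $A$ and converges to~$z$.

\begin{lem}\label{lem:filter}
Let $\cF$ be a maximal filter on a compact space.
\begin{enumerate}
\item[(i)] $\cF$ is stable under countable intersections.
\item[(ii)] Let $F\in\cF$ and let $\varphi:F\to\R$ be a bounded function such that $\{\varphi\leq t\}$ is $\omega$-closed for all $t\in\R$. Then $\varphi$ is constant on a member of~$\cF$.
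\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $F,F_1,F_2,\ldots\in\cF$ and pick $z_n\in F\cap F_1\cap\dots\cap F_n$. Any cluster point of $(z_n)$ lies in $F\cap\bigcap_nF_n$. So the $\omega$-closed set $\bigcap_nF_n$ meets every $F\in \cF$.

(ii) Let $t_0:=\inf\{t:\{\varphi\leq t\}\in\cF\}$. By~(i), $\{\varphi\leq t_0\}\in\cF$. For each rational $t<t_0$, some $F_t\in\cF$ misses $\{\varphi\leq t\}$. Then $\varphi=t_0$ on $\{\varphi\leq t_0\}\cap\bigcap_tF_t$.
\end{proof}

\section{A mean ergodic theorem for filters of measures}\label{section:Ergodic}

In this section and the next one we fix a compact space $K$ in the class~MS and a maximal filter $\cF$ on $P(K)$ converging to some $\mu\in P(K)$. No additional axioms are assumed. Let
$$
	\Delta:=\{(\nu,g):\, \nu\in P(K),\ g\in I(\nu)\}.
$$
The map $(\nu,g)\mapsto(\nu,g\nu)$ identifies $\Delta$ with the compact set of all $(\nu,\sigma)\in P(K)\times B_{C(K)^*}$ with $0\leq\sigma\leq\nu$, and we give $\Delta$ the corresponding topology. Let $\pi:\Delta\to P(K)$ be the first projection. For $B\sub\Delta$ we write $B_\nu:=\{g:(\nu,g)\in B\}$. The topology induced on $\Delta_\nu=I(\nu)$ is the weak topology of the separable space $L_2(\nu)$, so it is compact and metrizable. By considering a countable dense subset of $[B]_\nu$, we see that for every $B\sub \Delta$ and every $\nu\in P(K)$
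\begin{equation}\label{eqn:fiber}
	[B]_\nu=(\overline{B_0})_\nu \quad\text{for some countable } B_0\sub B.
\end{equation}

\begin{defi}
An {\em invariant field} is a map $h:\nu\mapsto h_\nu\in I(\nu)$, defined on a set $\dom h\in\cF$, such that $\nu\mapsto\|h_\nu-f\|_{L_2(\nu)}$ is continuous on $\overline{D}$ for every $f\in I(K)$ and every countable $D\sub\dom h$. We denote by $\cA$ the set of all invariant fields.
\end{defi}

Each $f\in I(K)$ will be identified with the constant field $\nu\mapsto f$ on~$P(K)$, which is invariant. The next theorem produces other invariant fields. As in the Alaoglu-Birkhoff ergodic theorem~\cite{ala-bir}, they arise as elements of least norm in convex sets.

\begin{theo}\label{theo:ergodic}
Let $\cB$ be a non-empty family of subsets of~$\Delta$ such that:
\begin{enumerate}
\item[(i)] for each $B\in\cB$, the set $\pi(B)$ meets all members of~$\cF$;
\item[(ii)] every countable intersection of members of $\cB$ contains a member of~$\cB$.
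\end{enumerate}
Then there is $h\in\cA$ with the following property: for every $B\in\cB$ there is $F\in\cF$ with $F\sub\dom h$ such that $h_\nu\in\cco([B]_\nu)$ for all $\nu\in F$.
\end{theo}
\begin{proof}
For $B\in\cB$, define $B^\sharp:=\{(\nu,g)\in\Delta: g\in\cco([B]_\nu)\}$. The set $\pi(B^\sharp)=\pi([B])$ is $\omega$-closed, so it belongs to $\cF$ by~(i).

{\em Step~1. The set $B^\sharp$ is $\omega$-closed.} Let $S\sub B^\sharp$ be countable. By~\eqref{eqn:fiber}, there is a countable subset of $B$ whose closure $H$ satisfies $H_\nu=[B]_\nu$ for all $\nu\in\pi(S)$. Then $H':=\{(\nu,g):g\in\cco(H_\nu)\}$ satisfies $S\sub H'\sub B^\sharp$. By the Hahn-Banach theorem, $H'$ is the intersection over $f\in C(K)$ of the sets
$$
	\Big\{(\nu,g)\in\Delta:\ \int fg\,d\nu\leq\int fg'\,d\nu \text{ for some } g'\in H_\nu\Big\}.
$$
Each of these is the projection of a closed subset of $\Delta\times H$. Hence $H'$ is closed and $\overline{S}\sub B^\sharp$.

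{\em Step~2. The field of least norm is invariant.} The function
$$
	Q(\nu,g):=\int g^2\,d\nu=\sup_{f\in C(K)}\Big(2\int fg\,d\nu-\int f^2\,d\nu\Big)
$$
is lower semicontinuous on~$\Delta$. For $\nu\in\pi(B^\sharp)$, let $h^B_\nu$ be the unique element of least $L_2(\nu)$-norm in $\cco([B]_\nu)$. For each $t\in\R$, the set
$$
	\{\nu\in\pi(B^\sharp): Q(\nu,h^B_\nu)\leq t\}=\pi(B^\sharp\cap\{Q\leq t\})
$$
is $\omega$-closed by Step~1. By Lemma~\ref{lem:filter}, $Q(\nu,h^B_\nu)$ takes a constant value $m(B)$ on some $F_B\in\cF$. We restrict $h^B$ to~$F_B$. Its graph is then the $\omega$-closed set
$$
	\Gamma:=B^\sharp\cap\{Q\leq m(B)\}\cap\pi^{-1}(F_B).
$$
If $D\sub F_B$ is countable, the closure of $\Gamma\cap\pi^{-1}(D)$ is a compact subset of $\Gamma$ which $\pi$ maps bijectively onto~$\overline{D}$. So $\nu\mapsto(\nu,h^B_\nu)$ is continuous on~$\overline{D}$. The identity
$$
	\|h^B_\nu-f\|^2_{L_2(\nu)}=m(B)-2\int fh^B_\nu\,d\nu+\int f^2\,d\nu
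$$
now shows that $h^B\in\cA$.

{\em Step~3.} If $B'\sub B$ belong to~$\cB$, then $m(B')\geq m(B)$. So, by~(ii), $m$ attains its supremum at some $B_1\in\cB$. Put $h:=h^{B_1}$. Given $B\in\cB$, choose $B'\in\cB$ with $B'\sub B\cap B_1$. Then $m(B')=m(B_1)$. For $\nu\in F_{B'}\cap F_{B_1}$, the uniqueness of the element of least norm gives $h_\nu=h^{B'}_\nu\in\cco([B]_\nu)$.
\end{proof}

We next realize all invariant fields on a single probability space.

\begin{lem}\label{lem:calculus}
Let $h^1,\dots,h^n\in\cA$, let $F:=\bigcap_i\dom h^i$ and let $\Phi\in C([0,1]^n)$. For every countable $D\sub F$, the function
$$
	(\nu,g)\mapsto\int g\,\Phi(h^1_\nu,\dots,h^n_\nu)\,d\nu
$$
is continuous on $\pi^{-1}(\overline{D})$. If $0\leq\Phi\leq 1$, then $\nu\mapsto\Phi(h^1_\nu,\dots,h^n_\nu)$ is an invariant field on~$F$.
\end{lem}
\begin{proof}
By uniform approximation, it is enough to prove the first assertion when $\Phi$ is Lipschitz, say with constant $c$ for the $\ell_1$-norm. Given $\nu_0\in\overline{D}$ and $\epsilon>0$, choose $f^i\in I(K)$ such that $\|h^i_{\nu}-f^i\|_{L_2(\nu)}<\epsilon$ for $\nu=\nu_0$ and all~$i$. These inequalities hold on a neighborhood of $\nu_0$ in~$\overline{D}$. Over that neighborhood, our function is within $cn\epsilon$ of the continuous function $(\nu,g)\mapsto\int g\,\Phi(f^1,\dots,f^n)\,d\nu$. This proves continuity. For the second assertion, apply the first one with $g=1$ to the fields $h^1,\dots,h^n,f$ and the function $(\Phi(t_1,\dots,t_n)-t_{n+1})^2$.
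\end{proof}

Apply Lemmas~\ref{lem:filter} and~\ref{lem:calculus} to a countable dense subset of $C([0,1]^n)$. We find that the joint distribution of $(h^1_\nu,\dots,h^n_\nu)$ under $\nu$ is the same for all $\nu$ in some member of~$\cF$. These distributions form a consistent family, since any two members of $\cF$ meet. Let $\eta$ be the probability on the product $\sigma$-algebra of $[0,1]^{\cA}$ which they define by Kolmogorov's theorem. We write $\|\cdot\|_p$ for the norm of $L_p(\eta)$, and $\widehat{h}\in I(\eta)$ for the coordinate function indexed by $h\in\cA$.

If $h=\Phi(h^1,\dots,h^n)$ as in Lemma~\ref{lem:calculus}, then $\widehat{h}=\Phi(\widehat{h^1},\dots,\widehat{h^n})$ $\eta$-a.e. As $\cF$ converges to~$\mu$, the joint distribution of finitely many constant fields is their joint distribution under~$\mu$. In particular,
\begin{equation}\label{eqn:constant}
	\widehat{ff'}=\widehat{f}\,\widehat{f'}
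	\quad\text{and}\quad
	\|\widehat{f}-\widehat{f'}\|_1=\|f-f'\|_{L_1(\mu)}
	\quad\text{for all } f,f'\in I(K).
\end{equation}

\begin{defi}
A {\em frame} is a pair $x=(\cC,\nu)$, where $\cC\sub\cA$ is countable, $\nu\in P(K)$ belongs to $\dom h$ for all $h\in\cC$, and the distribution of $(h_\nu)_{h\in\cC}$ under $\nu$ equals that of $(\widehat{h})_{h\in\cC}$ under~$\eta$. A set of frames is {\em large} if, for every $F\in\cF$ and every countable $\cD\sub\cA$, it contains some $(\cC,\nu)$ with $\cD\sub\cC$ and $\nu\in F$.
\end{defi}

By Lemma~\ref{lem:filter}(i), for each countable $\cC\sub\cA$ there is $F\in\cF$ such that $(\cC,\nu)$ is a frame for all $\nu\in F$.

Let $x=(\cC,\nu)$ be a frame. Let $\Sigma_x$ be the $\sigma$-algebra generated by $\{\widehat{h}:h\in\cC\}$ and the $\eta$-null sets, and let $E_x$ be the conditional expectation given~$\Sigma_x$. The formula
$$
	J_x\big(\Phi((\widehat{h})_{h\in\cC})\big):=\Phi((h_\nu)_{h\in\cC}),
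	\quad \Phi:[0,1]^{\cC}\to\R \text{ bounded and Borel},
$$
defines an injective algebra homomorphism $J_x:L_\infty(\Sigma_x,\eta)\to L_\infty(\nu)$ which preserves order and integrals. Define
$$
	T_x:L_\infty(\nu)\to L_\infty(\Sigma_x,\eta)
$$
by requiring that $J_xT_xg$ be the conditional expectation of $g$ given $(h_\nu)_{h\in\cC}$. Then $T_x$ is positive, preserves integrals, does not increase $L_1$-norms, and satisfies
\begin{equation}\label{eqn:T}
	T_x1=1,\qquad (T_xg)^2\leq T_x(g^2),\qquad T_x(g\,J_xb)=b\,T_xg
\end{equation}
for all $g\in L_\infty(\nu)$ and $b\in L_\infty(\Sigma_x,\eta)$.

\section{Elementary submodels and recurrence}\label{section:Recurrence}

Fix a regular cardinal $\theta$ so large that the sets introduced in Section~\ref{section:Ergodic} and their finitely iterated power sets belong to~$H(\theta)$. A {\em model} will be a countable $M\prec H(\theta)$ with $K,\cF,\mu,\cA,\eta\in M$. Recall that countable elements of a model are subsets of it.

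\begin{defi}
A {\em node} is a pair $(M,\nu)$, where $M$ is a model and
$$
	\nu\in\bigcap\{\overline{F\cap M}:\, F\in\cF\cap M\}.
$$
\end{defi}

By elementarity and compactness, every model is the first coordinate of a node. If $(M,\nu)$ is a node, then $\nu$ belongs to every $F\in\cF\cap M$, because $F$ is $\omega$-closed. Hence $(\cC,\nu)$ is a frame for each finite $\cC\sub\cA\cap M$, and therefore $x:=(\cA\cap M,\nu)$ is a frame. We call it the frame of the node, and we write $\Sigma_M:=\Sigma_x$ and $E_M:=E_x$. We will use three facts.
\begin{enumerate}
\item[(N1)] The functions $\widehat{h}$, for $h\in\cA\cap M$, are $\|\cdot\|_2$-dense in the set of $\Sigma_M$-measurable elements of~$I(\eta)$. This follows from Lemma~\ref{lem:calculus}, since $M$ contains a dense subset of $I([0,1]^n)$ for each~$n$.
\item[(N2)] A set of frames which belongs to $M$ and contains $x$ is large. Otherwise there would be witnesses $F$ and $\cD$ to the contrary in~$M$, but then $\nu\in F$ and $\cD\sub\cA\cap M$.
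\item[(N3)] If $y\in M$ is a frame, then $\Sigma_y\sub\Sigma_M$. If $\lambda\in P(K)\cap M$, then $I(K)\cap M$ is $L_1(\lambda)$-dense in $I(K)$, because $L_1(\lambda)$ is separable.
\end{enumerate}

The following is the main result of this section. Note that the function $W$ need not belong to~$M$.

\begin{theo}\label{theo:recurrence}
Let $(M,\nu)$ be a node with frame~$x$, let $W\in I(K)$ and put $w:=T_xW$. Let $k\geq 0$ and let $R\in M$ be a set of sequences $(y_1,f_1,\dots,y_k,f_k,d)$, where the $y_i$ are frames, $f_i\in I(K)$ and $d\in I(\eta)$. Suppose that $R$ contains a sequence $(x_1,g_1,\dots,x_k,g_k,b)$ such that:
\begin{enumerate}
\item[(i)] each $x_i$ is the frame of a node $(M_i,\nu_i)$, and $M\sub M_1\sub\dots\sub M_k$;
\item[(ii)] $x_i,g_i\in M_{i+1}$ for all $i<k$.
\end{enumerate}
Then, for every $\Sigma_M$-measurable $\zeta\in I(\eta)$ and every $\epsilon>0$, there is a sequence $(y_1,f_1,\dots,y_k,f_k,d)\in R\cap M$ with
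$$
	\int\zeta\, d\prod_{i=1}^kT_{y_i}(f_iW)\,d\eta>\int\zeta\, b\,w^k\prod_{i=1}^kT_{x_i}(g_i)\,d\eta-\epsilon.
$$
\end{theo}

The ergodic theorem enters through the next lemma, which deals with a single factor.

\begin{lem}\label{lem:onestep}
Let $(M,\nu)$, $x$, $W$ and $w$ be as in Theorem~\ref{theo:recurrence}. Let $A\in M$ be a set of triples $(y,f,d)$, with $y$ a frame, $f\in I(K)$ and $d\in I(\eta)$, whose first coordinates form a large set. Suppose that $a\in I(\eta)$ and $\delta>0$ satisfy
$$
	\|T_y(f)E_y(d)-a\|_2\leq\delta \quad\text{for all } (y,f,d)\in A.
$$
Then, for every $\Sigma_M$-measurable $\zeta\in I(\eta)$, there is $(y,f,d)\in A\cap M$ with
$$
	\int\zeta\, d\,T_y(fW)\,d\eta>\int\zeta\, a\,w\,d\eta-2\delta.
$$
\end{lem}
\begin{proof}
To each $(y,f,d)\in A$, where $y=(\cC,\lambda)$, we associate the point $(\lambda,g)\in\Delta$ given by $g:=f\,J_yE_y(d)$. By~\eqref{eqn:T}, $\|T_yg-a\|_2\leq\delta$. For a countable set $\cD\sub\cA$, let $B(\cD)$ be the set of points associated to triples with $\cD\sub\cC$. The family of all sets $B(\cD)$ belongs to $M$ and satisfies the hypotheses of Theorem~\ref{theo:ergodic}. By elementarity, some $h\in\cA\cap M$ satisfies its conclusion.

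{\em Step~1. We have $\|\widehat{h}-a\|_2\leq\delta$.} Take $h^1,\dots,h^n\in\cA$ and $\Phi\in C([0,1]^n)$. Put
$$
	\psi:=\Phi(\widehat{h^1},\dots,\widehat{h^n}),\quad
	\psi_\lambda:=\Phi(h^1_\lambda,\dots,h^n_\lambda),\quad
	\cD:=\{h,h^1,\dots,h^n\}.
$$
If $(\lambda,g)\in B(\cD)$ and $y$ is the frame of a triple witnessing this, then $\int g\psi_\lambda\,d\lambda=\int\psi\,T_yg\,d\eta$. Hence
\begin{equation}\label{eqn:psi}
	\int g\,\psi_\lambda\,d\lambda\leq\int\psi\,a\,d\eta+\delta\|\psi\|_2.
\end{equation}
By Lemma~\ref{lem:calculus}, inequality~\eqref{eqn:psi} holds for all $(\lambda,g)\in[B(\cD)]$, and so it holds whenever $g\in\cco([B(\cD)]_\lambda)$. We can choose $\lambda$ such that $(\cD,\lambda)$ is a frame and $h_\lambda\in\cco([B(\cD)]_\lambda)$, since each requirement is met on a member of~$\cF$. With $g=h_\lambda$ we get $\int\psi(\widehat{h}-a)\,d\eta\leq\delta\|\psi\|_2$. The functions $\psi$ of this form are dense in $L_2(\eta)$, so the claim follows.

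{\em Step~2.} Put $\epsilon:=\delta/3$. By (N1), there is $h'\in\cA\cap M$ with $\|\zeta-\widehat{h'}\|_1<\epsilon$. Let $B:=B(\{h'\})\in M$. Choose $F\in\cF\cap M$, contained in $\dom h\cap\dom h'$, such that $h_\lambda\in\cco([B]_\lambda)$ for all $\lambda\in F$. For $(\lambda,g)\in\pi^{-1}(\dom h')$, define
$$
	\Lambda(\lambda,g):=\int g\,h'_\lambda\,W\,d\lambda.
$$
By~\eqref{eqn:T} and Step~1,
\begin{equation}\label{eqn:t}
	t:=\Lambda(\nu,h_\nu)=\int\widehat{h}\,\widehat{h'}\,w\,d\eta\geq\int\zeta\,a\,w\,d\eta-\delta-\epsilon.
\end{equation}
By Lemma~\ref{lem:calculus}, $\lambda\mapsto\Lambda(\lambda,h_\lambda)$ is continuous on $\overline{F\cap M}$, and this set contains~$\nu$. So $\Lambda(\lambda_0,h_{\lambda_0})>t-\epsilon$ for some $\lambda_0\in F\cap M$. As $\Lambda(\lambda_0,\cdot)$ is affine and continuous, $\Lambda(\lambda_0,g_0)>t-\epsilon$ for some $g_0\in[B]_{\lambda_0}$.

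Since $B,\lambda_0\in M$, the countable set $B_0\sub B$ given by~\eqref{eqn:fiber} for $\lambda_0$ can be taken in~$M$. Thus $B_0\sub M$ and $(\lambda_0,g_0)\in\overline{B_0}$. By Lemma~\ref{lem:calculus} again, $\Lambda$ is continuous on~$\overline{B_0}$, so $\Lambda(\lambda,g)>t-\epsilon$ for some $(\lambda,g)\in B\cap M$. By elementarity, this point is associated to a triple $(y,f,d)\in A\cap M$ with $y=(\cC,\lambda)$ and $h'\in\cC$. The function $\widehat{h'}\,T_y(fW)$ is $\Sigma_y$-measurable, hence
$$
	\int\widehat{h'}\,d\,T_y(fW)\,d\eta=\int\widehat{h'}\,E_y(d)\,T_y(fW)\,d\eta=\Lambda(\lambda,g)>t-\epsilon.
$$
Replacing $\widehat{h'}$ by $\zeta$ changes the left-hand side by less than~$\epsilon$. The conclusion follows from~\eqref{eqn:t}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:recurrence}]
We use induction on~$k$. If $k=0$, then $R\sub I(\eta)$. Choose $h\in\cA\cap M$ with $\|\zeta-\widehat{h}\|_1<\epsilon/3$. By elementarity, some $d\in R\cap M$ satisfies $\int\widehat{h}\,d\,d\eta>\int\widehat{h}\,b\,d\eta-\epsilon/3$, and this $d$ works.

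Let $k\geq 1$ and fix a rational $0<\delta<\epsilon/4$. For $s=(y_1,f_1,\dots,y_{k-1},f_{k-1})$ and $a\in I(\eta)$, put
$$
	A(s,a):=\{(y,f,d):\, (s,y,f,d)\in R \text{ and } \|T_y(f)E_y(d)-a\|_2\leq\delta\}.
$$
Let $R'$ be the set of sequences $(s,a)$ for which the first coordinates of the elements of $A(s,a)$ form a large set. Then $R'\in M$.

By (N1), there is $a_0\in I(\eta)\cap M_k$ with $\|T_{x_k}(g_k)E_{x_k}(b)-a_0\|_2\leq\delta$. Put $s_0:=(x_1,g_1,\dots,x_{k-1},g_{k-1})\in M_k$. The set $A(s_0,a_0)$ belongs to $M_k$ and contains $(x_k,g_k,b)$, so $(s_0,a_0)\in R'$ by~(N2). We apply the induction hypothesis to $R'$, $\zeta w$ and~$\delta$. It gives $(s,a)\in R'\cap M$, with $s=(y_1,f_1,\dots,y_{k-1},f_{k-1})$, such that $\zeta':=\zeta\prod_{i<k}T_{y_i}(f_iW)$ satisfies
$$
	\int\zeta'a\,w\,d\eta>\int\zeta\,a_0\,w^k\prod_{i<k}T_{x_i}(g_i)\,d\eta-\delta
	\geq\int\zeta\,b\,w^k\prod_{i\leq k}T_{x_i}(g_i)\,d\eta-2\delta.
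$$
The last inequality holds because $\zeta$, $w$ and all the $T_{x_i}(g_i)$ are $\Sigma_{x_k}$-measurable. By~(N3), $\zeta'$ is $\Sigma_M$-measurable. Lemma~\ref{lem:onestep}, applied to $A(s,a)\in M$ and~$\zeta'$, gives $(y_k,f_k,d)\in A(s,a)\cap M$ with
$$
	\int\zeta'\,d\,T_{y_k}(f_kW)\,d\eta>\int\zeta'a\,w\,d\eta-2\delta.
$$
The sequence $(s,y_k,f_k,d)$ is as required.
\end{proof}

\section{Countable tightness in spaces of measures}\label{section:Tightness}

\begin{theo}[PFA]\label{theo:main}
If $K$ is a countably tight compact space, then $P(K)$ is countably tight.
\end{theo}

The proof needs three lemmata, all of them valid in ZFC.

\begin{lem}\label{lem:singular}
Let $K$ be a compact space in the class~MS such that $P(K)$ is not countably tight. Then there is a maximal filter $\cF$ on $P(K)$, converging to some~$\mu$, with a member consisting of measures singular to~$\mu$.
\end{lem}
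\begin{proof}
Take an $\omega$-closed set $A\sub P(K)$, a measure $\mu'\in\overline{A}\setminus A$ and a maximal filter $\cF'$ which contains $A$ and converges to~$\mu'$. For $f\in I(K)$, the function
$$
	\nu\mapsto(\nu\wedge\mu')(f)=\inf\{\nu(g)+\mu'(f-g):\, g\in C(K),\ 0\leq g\leq f\}
$$
is upper semicontinuous. By Lemma~\ref{lem:filter}, it is constant on a member of~$\cF'$. Letting $f$ run over a countable $L_1(\mu')$-dense subset of $I(K)$, we find $F\in\cF'$ with $F\sub A$ and a measure $\sigma$ such that $\nu\wedge\mu'=\sigma$ for all $\nu\in F$. Since $\mu'\notin F$, we have $\sigma(K)<1$.

The map $\varphi(\nu):=(\nu-\sigma)/(1-\sigma(K))$ is continuous from the compact set $\{\nu\in P(K):\nu\geq\sigma\}$ to~$P(K)$. So $\varphi(F)$ is $\omega$-closed and its closure contains $\mu:=\varphi(\mu')$. Moreover $\varphi(\nu)\wedge\mu=0$ for all $\nu\in F$. Take a maximal filter which contains $\varphi(F)$ and converges to~$\mu$.
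\end{proof}

We apply Sections~\ref{section:Ergodic} and~\ref{section:Recurrence} to $K$, $\cF$ and $\mu$ as in Lemma~\ref{lem:singular}. By elementarity, every model contains a member of $\cF$ consisting of measures singular to~$\mu$. Hence $\nu\perp\mu$ for every node $(M,\nu)$.

\begin{defi}
An {\em entry} is a tuple $t=(M,\nu,u,v)$, where $(M,\nu)$ is a node and $u,v\in I(K)$ have disjoint closed supports. A {\em chain} is a finite set of entries which can be enumerated as $t_i=(M_i,\nu_i,u_i,v_i)$, $1\leq i\leq k$, so that $t_i\in M_{i+1}$ for all $i<k$. If $x_i$ denotes the frame of $(M_i,\nu_i)$, the {\em weight} of such a chain $p$ is
$$
	\rho(p):=\prod_{i=1}^k\widehat{v_i}\cdot\prod_{i=1}^kT_{x_i}(u_iu_{i+1}\cdots u_k)\in I(\eta).
$$
Let $\PP$ be the set of chains of non-zero weight, ordered by reverse inclusion.
\end{defi}

The empty chain has weight~$1$. In any chain we have $M_i\sub M_{i+1}$, $x_i\in M_{i+1}$ and $M_i\cap\omega_1<M_{i+1}\cap\omega_1$, so the enumeration is unique. The weight is modelled on the relatively independent joinings of ergodic theory (see~\cite{fur}): the measures $\nu_1,\dots,\nu_k$ are coupled independently over the invariant fields.

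\begin{lem}\label{lem:extend}
If $(M,\nu)$ is a node and $p\in\PP\cap M$, then $p\cup\{(M,\nu,u,v)\}\in\PP$ for some $u,v\in I(K)$.
\end{lem}
\begin{proof}
Let $\nu_1,\dots,\nu_k$ be the measures in the entries of~$p$. Then $\lambda:=\nu+\sum_i\nu_i$ is singular to~$\mu$. By regularity and Urysohn's lemma, there are $u,v\in I(K)$ with disjoint closed supports such that
$$
	\int(1-u)\,d\lambda+\int(1-v)\,d\mu<\|\rho(p)\|_1.
$$
The left-hand side is an upper bound for $\|\rho(p\cup\{(M,\nu,u,v)\})-\rho(p)\|_1$.
\end{proof}

\begin{lem}\label{lem:proper}
The poset $\PP$ is proper.
\end{lem}
\begin{proof}
Let $\kappa$ be a large regular cardinal and let $M^*\prec H(\kappa)$ be countable, with $\PP,\theta,K,\cF,\mu,\cA,\eta\in M^*$. Then $M:=M^*\cap H(\theta)$ is a model. Given $p\in\PP\cap M^*$, Lemma~\ref{lem:extend} provides an extension $p_0$ having an entry with first coordinate~$M$. Let $D\in M^*$ be dense open and let $q\in D$ extend~$p_0$. We will find $q'\in D\cap M^*$ with $q\cup q'\in\PP$.

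{\em Step~1.} Write $q=r\cup\{t_1,\dots,t_k\}$, where $t_i=(M_i,\nu_i,u_i,v_i)$ are the last $k$ entries of~$q$, in order, $M_1=M$, and $r$ consists of the preceding $n\geq 0$ entries. Then $r\in M$. Let $x_i$ be the frame of $(M_i,\nu_i)$ and put
$$
	W_i:=u_i\cdots u_k,\quad W:=W_1,\quad V:=v_1\cdots v_k,\quad w:=T_{x_1}W,\quad \xi:=\prod_{i=1}^kT_{x_i}(W_i).
$$
For $l\leq n$, let $\lambda_l$ be the measure in the $l$-th entry of~$r$, and let $S_l:=T_y$, where $y$ is the frame of that entry. Let $U_l$ be the product of the third coordinates of the entries $l,\dots,n$ of~$r$, and let $V_0$ be the product of the fourth coordinates of all entries of~$r$. Thus
$$
	\rho(q)=z_0\,\xi,\quad\text{where}\quad z_0:=\widehat{V_0}\,\widehat{V}\prod_{l=1}^nS_l(U_lW).
$$
Define
$$
	z:=\widehat{V_0}\,\widehat{V}^2\prod_{l=1}^nS_l(U_lW^2)
	\quad\text{and}\quad
	\zeta:=z\,E_M(\xi).
$$
By (N3) and~\eqref{eqn:constant}, $\widehat{f}$ is $\Sigma_M$-measurable for every $f\in I(K)$, because $\mu\in M$. Using (N3) for the remaining factors, we see that $z$ and $\zeta$ are $\Sigma_M$-measurable.

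By~\eqref{eqn:T} we have $z\geq z_0^2$. Since $z_0\xi\neq 0$, it follows that $\int\zeta\,d\eta=\int z\xi\,d\eta>0$. Moreover $\xi\leq w$, so $E_M(\xi)\leq w$. Therefore
\begin{equation}\label{eqn:c}
	c:=\int\zeta\,w^k\xi\,d\eta=\int z\,w^kE_M(\xi)^2\,d\eta>0.
\end{equation}

{\em Step~2.} Fix a rational $\epsilon>0$ with $(2n+2k+3)\epsilon<c$. By~(N3), we can choose $g_1,\dots,g_k\in I(K)$, with $g_i\in M_{i+1}$ for $i<k$, and $\varphi_0,\dots,\varphi_n\in I(K)\cap M$ such that
\begin{equation}\label{eqn:type}
	\|W_i-g_i\|_{L_1(\nu_i)}<\epsilon,\qquad
	\|V-\varphi_0\|_{L_1(\mu)}<\epsilon,\qquad
	\|W-\varphi_l\|_{L_1(\lambda_l)}<\epsilon
\end{equation}
for all $1\leq i\leq k$ and $1\leq l\leq n$.

Consider the conditions $q'\in D$ which consist of $r$ followed by $k$ further entries. For such a $q'$, define $\nu_i'$, $x_i'$, $W_i'$, $W'$ and $V'$ as we did for~$q$. Let $R$ be the set of all sequences $(x_1',g_1',\dots,x_k',g_k',1)$, with $g_i'\in I(K)$, for which there is such a $q'$ having these frames and satisfying
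\begin{equation}\label{eqn:type2}
	\|W_i'-g_i'\|_{L_1(\nu_i')}<\epsilon,\qquad
	\|V'-\varphi_0\|_{L_1(\mu)}<\epsilon,\qquad
	\|W'-\varphi_l\|_{L_1(\lambda_l)}<\epsilon
\end{equation}
for all $i$ and~$l$. The set $R$ belongs to $H(\theta)$ and is defined from parameters in~$M^*$, so $R\in M$. By~\eqref{eqn:type}, it contains $(x_1,g_1,\dots,x_k,g_k,1)$.

Theorem~\ref{theo:recurrence}, applied to the node $(M,\nu_1)$, gives $(x_1',g_1',\dots,x_k',g_k',1)\in R\cap M$ with
\begin{equation}\label{eqn:lower}
	\int\zeta\prod_{i=1}^kT_{x_i'}(g_i'W)\,d\eta>\int\zeta\,w^k\prod_{i=1}^kT_{x_i}(g_i)\,d\eta-\epsilon\geq c-(k+1)\epsilon.
\end{equation}
By elementarity, a corresponding condition $q'$ can be found in $D\cap M^*$.

{\em Step~3.} All entries of $q'$ belong to $M=M_1$. So $q\cup q'$ is a chain, and its weight is
$$
	\rho(q\cup q')=\widehat{V_0}\,\widehat{V'}\,\widehat{V}\cdot\prod_{l=1}^nS_l(U_lW'W)\cdot\prod_{i=1}^kT_{x_i'}(W_i'W)\cdot\xi.
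$$
We replace $V'$ by~$V$, then $W'$ by $W$ in the first product, and then $W_i'$ by $g_i'$ in the second one. By \eqref{eqn:type} and~\eqref{eqn:type2}, the total error in $L_1(\eta)$ is at most $(2+2n+k)\epsilon$. The resulting function is $z\,\xi\prod_iT_{x_i'}(g_i'W)$. All its factors other than $\xi$ are $\Sigma_M$-measurable, so its integral equals the left-hand side of~\eqref{eqn:lower}. Hence
$$
	\int\rho(q\cup q')\,d\eta>c-(2n+2k+3)\epsilon>0,
$$
and $q\cup q'\in\PP$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
By Theorem~\ref{theo:quoted}(i), $K$ belongs to the class~MS. Suppose that $P(K)$ is not countably tight, and let $\PP$ be as above. By Lemma~\ref{lem:extend}, for each $\alpha<\omega_1$ the conditions having an entry whose model contains $\alpha$ form a dense set. By Lemma~\ref{lem:proper} and PFA, some filter $\mathcal{G}\sub\PP$ meets all these sets. Any finitely many entries in $\bigcup\mathcal{G}$ lie in a single condition. So we can enumerate $\bigcup\mathcal{G}$ as $(M_\alpha,\nu_\alpha,u_\alpha,v_\alpha)_{\alpha<\omega_1}$ with $M_\alpha\cap\omega_1$ strictly increasing.

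Let $p\in\PP$ have entries indexed by $1,\dots,k$, and let $1\leq i\leq k+1$. We claim that $v_1\cdots v_{i-1}u_i\cdots u_k$ is not identically zero on~$K$. For $i=k+1$ this follows from~\eqref{eqn:constant}. For $i\leq k$ we have $v_1,\dots,v_{i-1}\in\cA\cap M_i$, so \eqref{eqn:T} gives
$$
	T_{x_i}(v_1\cdots v_{i-1}u_i\cdots u_k)=\widehat{v_1}\cdots\widehat{v_{i-1}}\,T_{x_i}(u_i\cdots u_k)\geq\rho(p),
$$
and the claim follows.

By the claim and compactness, for each $\alpha<\omega_1$ there is a point
$$
	a_\alpha\in\bigcap_{\beta<\alpha}\supp v_\beta\cap\bigcap_{\beta\geq\alpha}\supp u_\beta.
$$
Take $a\in\bigcap_{\beta<\omega_1}\overline{\{a_\alpha:\alpha>\beta\}}$. For every $\beta<\omega_1$ we have $a\in\supp v_\beta$, whereas $\overline{\{a_\alpha:\alpha\leq\beta\}}\sub\supp u_\beta$. So $a$ is in the closure of $\{a_\alpha:\alpha<\omega_1\}$ but not in the closure of any countable subset of it. This contradicts the countable tightness of~$K$.
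\end{proof}

\begin{cor}[PFA]\label{cor:CK}
For a compact space~$K$, the following are equivalent:
\begin{enumerate}
\item[(i)] $K$ is countably tight.
\item[(ii)] $P(K)$ is countably tight.
\item[(iii)] $B_{C(K)^*}$ is sequential.
\item[(iv)] $C(K)$ has property~(C).
\end{enumerate}
\end{cor}
\begin{proof}
Theorem~\ref{theo:main} is (i)$\Rightarrow$(ii). The map $(\lambda,\nu,t)\mapsto t\lambda-(1-t)\nu$ sends $P(K)^2\times[0,1]$ onto $B_{C(K)^*}$, so (ii)$\Rightarrow$(iii) follows from Theorem~\ref{theo:quoted}(ii). Pol's theorem gives (iii)$\Rightarrow$(iv). Finally, (iv)$\Rightarrow$(i) follows from Theorem~\ref{theo:quoted}(iii), since $K$ embeds into $B_{C(K)^*}$.
\end{proof}

\begin{cor}[PFA]\label{cor:hull}
If a compact convex subset of a locally convex space is the closed convex hull of a countably tight compact set~$K$, then it is sequential.
\end{cor}
\begin{proof}
It is the image of $P(K)$ under the barycenter map. Apply Theorems~\ref{theo:main} and~\ref{theo:quoted}(ii).
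\end{proof}

\begin{rem}
The analogue of Theorem~\ref{theo:main} for the Fr\'echet-Urysohn property is false in ZFC. Simon~\cite{sim} constructed a Fr\'echet-Urysohn compact space $K_0$ whose square is not Fr\'echet-Urysohn. If $K$ is the disjoint union of two copies of~$K_0$, then $K_0\times K_0$ embeds into $P(K)$ by $(s,t)\mapsto(\delta_s+\delta_t)/2$.
\end{rem}

\section{Property~(C) and tensor products}\label{section:Tensor}

We write $\mathcal{L}(X,Y)$ and $\mathcal{K}(X,Y)$ for the spaces of bounded and of compact operators from $X$ to~$Y$.

\begin{theo}[PFA]\label{theo:tensor}
Let $X$ and $Y$ be Banach spaces. Each of the following spaces has sequential dual ball, and hence property~(C):
\begin{enumerate}
\item[(i)] $X\iten Y$, if $X$ and $Y$ have property~(C);
\item[(ii)] $\mathcal{K}(X,Y)$, if $X^*$ and $Y$ have property~(C);
\item[(iii)] $X\pten Y$, if $X$ and $Y$ have property~(C) and $\mathcal{L}(X,Y^*)=\mathcal{K}(X,Y^*)$.
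\end{enumerate}
\end{theo}

Part~(iii) does not need Theorem~\ref{theo:main}. It comes from the following ZFC result.

\begin{pro}\label{pro:pten}
If $B_{X^*}$ and $B_{Y^*}$ are countably tight and $\mathcal{L}(X,Y^*)=\mathcal{K}(X,Y^*)$, then $B_{(X\pten Y)^*}$ is countably tight.
\end{pro}
\begin{proof}
We first recall a standard fact: a compact space $H$ is countably tight if it admits a continuous map $\varphi$, with countably tight fibers, into a countably tight compact space. Indeed, let $A\sub H$ be $\omega$-closed and let $a\in\overline{A}$. For each closed neighborhood $U$ of~$a$, the set $\varphi(A\cap U)$ is closed, so it contains~$\varphi(a)$. Thus $a$ is in the closure of $A\cap\varphi^{-1}(\varphi(a))$, which is a closed set.

We identify $B_{(X\pten Y)^*}$ with the unit ball $B$ of $\mathcal{L}(X,Y^*)$ in the weak$^*$ operator topology. Let $A\sub B$ be $\omega$-closed, let $S\in\overline{A}$, and let $\cF$ be a maximal filter on $B$ which contains $A$ and converges to~$S$. For $m,n\in\N$, the set
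$$
	H_{m,n}:=\Big\{(T,y_1^*,\dots,y_n^*)\in B\times (B_{Y^*})^n:\ \min_{j\leq n}\|Tx-y_j^*\|\leq \tfrac1m \text{ for all } x\in B_X\Big\}
$$
is compact. Let $B_{m,n}$ be its projection to~$B$. Since all operators in $B$ are compact, $B=\bigcup_nB_{m,n}$ for each~$m$. By Lemma~\ref{lem:filter}(i), there are $n_m\in\N$ with $B':=\bigcap_mB_{m,n_m}\in\cF$. Then $S\in\overline{A\cap B'}$. So, to get $S\in A$, it is enough to prove that $B'$ is countably tight.

Now $B'$ is a continuous image of the compact set $H$ of all $(T,(z_m)_{m\in\N})$ such that $(T,z_m)\in H_{m,n_m}$ for every~$m$. Consider the projection of $H$ to the countably tight space $\prod_m(B_{Y^*})^{n_m}$. The operators in a given fiber map $B_X$ into one norm compact set $L\sub Y^*$. If the sequence $(y_k)$ in $B_Y$ separates the points of~$L$, then $T\mapsto(T^*y_k)_{k\in\N}$ embeds the fiber into $(B_{X^*})^\N$. Hence $H$ is countably tight, and so is~$B'$.
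\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:tensor}]
(i) By Theorem~\ref{theo:quoted}(iii), $K:=B_{X^*}\times B_{Y^*}$ is countably tight. Since $X\iten Y$ embeds isometrically into $C(K)$, its dual ball is a continuous image of $B_{C(K)^*}$. Apply Corollary~\ref{cor:CK} and Theorem~\ref{theo:quoted}(ii).

(ii) Argue in the same way with $K:=B_{X^{**}}\times B_{Y^*}$. The isometric embedding sends $T\in\mathcal{K}(X,Y)$ to the continuous function $(x^{**},y^*)\mapsto\langle x^{**},T^*y^*\rangle$.

(iii) Combine Proposition~\ref{pro:pten} with parts (ii) and (iii) of Theorem~\ref{theo:quoted}.
\end{proof}

Theorem~\ref{theo:A} is now proved. The first part of Question~(a) in \cite[Section~8]{amrr} asks whether $X\pten Y$ has property~(C) under the hypotheses of Theorem~\ref{theo:tensor}(iii). By Theorem~\ref{theo:B}(ii), it cannot be decided in ZFC. Recall that a compact space is angelic if and only if it is Fr\'echet-Urysohn.

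\begin{cor}\label{cor:RW}
The following statement holds under PFA and fails under CH: if $X$ and $Y$ are Banach spaces of density at most $\omega_1$ with angelic dual balls, then $X\iten Y$ has angelic dual ball.
\end{cor}
\begin{proof}
Under PFA, $B_{(X\iten Y)^*}$ is countably tight by Theorem~\ref{theo:tensor}(i), and its weight is at most~$\omega_1$. By MA+$\neg$CH, a point of character at most $\omega_1$ in the closure of a countable set is the limit of a sequence from that set. So the ball is Fr\'echet-Urysohn.

The failure under CH is \cite[Remark~7.9]{amrr}, where Theorem~\ref{theo:known} is applied to a weakly Lindel\"of determined space $X$ whose dual ball is not in the class~MS. Both properties pass to a suitable subspace of density~$\omega_1$: the first one is hereditary, and the second one is witnessed by $\omega_1$ continuous functions on~$B_{X^*}$, each depending on countably many elements of~$X$.
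\end{proof}

\section{Counterexamples compatible with Martin's axiom}\label{section:MA}

The examples in Theorem~\ref{theo:B} are built from twisted bundles over~$\omega_1$. Ordinals carry the order topology, and a {\em club} is a closed unbounded subset of~$\omega_1$. Let $G$ be the compact group $\mathbb{Z}_2^{\N}$ and let $G_0$ be its countable subgroup of finitely supported elements. For $n\geq 1$, let $p_n:G\to\mathbb{Z}_2^n$ be the projection onto the first $n$ coordinates.

\begin{defi}\label{defi:twisted}
A {\em twisted system} is a family of maps $e_\alpha:[0,\alpha]\to G_0$, for $\alpha<\omega_1$, such that:
\begin{enumerate}
\item[(a)] $e_\alpha-e_\beta$ is locally constant on $[0,\beta]$ whenever $\beta<\alpha$;
\item[(b)] there do not exist $n\geq 1$, a club $C$ and non-empty proper subsets $Z_\beta$ of~$\mathbb{Z}_2^n$, for $\beta\in C$, such that $\beta\mapsto Z_\beta+p_ne_\alpha(\beta)$ is locally constant on $C\cap[0,\alpha]$ for every $\alpha<\omega_1$.
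\end{enumerate}
\end{defi}

The case $n=1$ corresponds to two-to-one closed preimages of $\omega_1$ which contain no copy of~$\omega_1$. Such spaces, and their description by coherent colorings, go back to Nyikos~\cite{nyi} (see also~\cite{fre88}). The next lemma uses standard methods.

\begin{lem}\label{lem:twisted}
Under $\diamondsuit$ there is a twisted system, and it remains twisted in some ccc forcing extension satisfying MA+$\neg$CH.
\end{lem}
\begin{proof}
Fix a $\diamondsuit$-sequence guessing the initial segments of triples $(n,C,(Z_\beta)_{\beta\in C})$. Let $e_0:=0$ and let $e_{\alpha+1}$ be the extension of $e_\alpha$ by the value~$0$. For a limit ordinal~$\delta$, choose $\delta_0<\delta_1<\cdots$ with supremum $\delta$ and elements $g_k\in G_0$. Put $I_0:=[0,\delta_0]$ and $I_k:=(\delta_{k-1},\delta_k]$ for $k\geq 1$. Define $e_\delta:=e_{\delta_k}+g_k$ on~$I_k$ and $e_\delta(\delta):=0$. Condition~(a) is preserved, because each $[0,\beta]$ with $\beta<\delta$ is covered by finitely many of the clopen sets~$I_k$.

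Suppose that the guess at $\delta$ consists of $n$, an unbounded set $C\sub\delta$ and non-empty proper subsets $Z_\beta$ of~$\mathbb{Z}_2^n$. In this case we take $\delta_k\in C$, and we choose $g_k$ so that $0\in Z_{\delta_k}+p_ne_\delta(\delta_k)$ exactly when $k$ is even. A triple violating~(b) would be guessed at some limit point $\delta$ of its club, and local constancy would fail at $\delta$ for $\alpha=\delta$. So (b) holds.

For each $n$ and each club~$C$, let $\mathcal{T}_{n,C}$ consist of all families $(Z_\beta)_{\beta\in C\cap[0,\alpha]}$ of non-empty proper subsets of~$\mathbb{Z}_2^n$, where $\alpha\in C$, such that $\beta\mapsto Z_\beta+p_ne_\alpha(\beta)$ is locally constant. It is a tree under extension. By (a) and~(b), the disjoint union $\mathcal{T}$ of all these trees has no uncountable chain. By the theorem of Baumgartner, Malitz and Reinhardt~\cite{bmr}, a tree without uncountable chains becomes a countable union of antichains in some ccc extension. Pass to such an extension for~$\mathcal{T}$, and then to a further ccc extension satisfying MA+$\neg$CH.

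Suppose that $(n,C,(Z_\beta))$ violates~(b) in the final model. Every club in a ccc extension contains a ground model club, so we may assume that $C$ is in the ground model. Let $\alpha\in C$. A locally constant function on the compact set $C\cap[0,\alpha]$ is constant on each piece of a finite partition into order intervals. Hence $(Z_\beta)_{\beta\in C\cap[0,\alpha]}$ is in the ground model, and so in~$\mathcal{T}_{n,C}$. These families form an uncountable chain in~$\mathcal{T}$, which is impossible.
\end{proof}

From now on we work in ZFC with a fixed twisted system. Let $L$ be a locally compact separable metrizable space on which $G_0$ acts by homeomorphisms $t\mapsto t+g$. We denote by $L^e$ the set $\omega_1\times L$ with the following topology: each $[0,\alpha]\times L$ is open, and
$$
	\varphi_\alpha(\beta,t):=(\beta,t+e_\alpha(\beta))
$$
is a homeomorphism from this open set onto $[0,\alpha]\times L$ with the product topology. These requirements are compatible by~(a). The space $L^e$ is locally compact and Hausdorff, and the sets $[0,\alpha]\times L$ are clopen in it. An equivariant continuous map $L_1\to L_2$ induces a continuous map $L_1^e\to L_2^e$. For $Z\sub L^e$ we write $Z_\beta:=\{t:(\beta,t)\in Z\}$. We let $G_0$ act on $G$ by translations, and on $\mathbb{Z}_2^n$ through~$p_n$.

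\begin{lem}\label{lem:full}
If $Z\sub G^e$ is closed and $Z_\beta\neq\emptyset$ for uncountably many~$\beta$, then $Z_\beta=G$ for some $\beta<\omega_1$.
\end{lem}
\begin{proof}
Fix $n\geq 1$ and let $Z^n$ be the image of $Z$ in $(\mathbb{Z}_2^n)^e$. It is closed, since it meets each $[0,\alpha]\times\mathbb{Z}_2^n$ in a compact set. As $\mathbb{Z}_2^n$ is finite, for $\delta\leq\alpha$ we have
\begin{equation}\label{eqn:usc}
	Z^n_\beta+p_ne_\alpha(\beta)\sub Z^n_\delta+p_ne_\alpha(\delta)
	\quad\text{for all $\beta$ in a neighborhood of $\delta$}.
\end{equation}
So the sets $\{\beta:|Z^n_\beta|\geq j\}$ are closed. Take the largest $j\geq 1$ for which this set is unbounded. Removing an initial segment, we get a club $C_n$ on which $|Z^n_\beta|=j$. For $\beta,\delta\in C_n$ the inclusion in~\eqref{eqn:usc} is an equality, so (b) forces $j=2^n$. If $\beta\in\bigcap_nC_n$, then $Z_\beta$ is closed and dense in~$G$.
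\end{proof}

By Lemma~\ref{lem:twisted}, Theorem~\ref{theo:B} follows once both examples are obtained from a twisted system.

\begin{proof}[Proof of Theorem~\ref{theo:B}(i)]
{\em Step~1. The fiber.} Let $N\sub G$ be a closed nowhere dense set of positive Haar measure. Give the power set $\mathcal{P}(G_0)$ the product topology and let
$$
	L:=\{(t,S)\in G\times\mathcal{P}(G_0):\ S\neq\emptyset \text{ and } t\in N+g \text{ for all } g\in S\}.
$$
The group $G_0$ acts on $L$ by $(t,S)+g:=(t+g,S+g)$, and the first projection $L\to G$ is equivariant. The sets $L_g:=\{(t,S)\in L:g\in S\}$ are compact and open, and they cover~$L$. Hence $L$ is locally compact, and every compact subset of $L$ has nowhere dense projection to~$G$.

By the zero-one law, $N+G_0$ has full measure. The map $t\mapsto(t,\{g\in G_0:t\in N+g\})$ from $N+G_0$ to $L$ is Borel and equivariant. The image $\lambda$ of the Haar measure under this map is a $G_0$-invariant probability on~$L$, and $\lambda(L_0)>0$.

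{\em Step~2. The space.} Let $K:=L^e\cup\{\infty\}$ be the one-point compactification. The sets $K_\alpha:=([0,\alpha]\times L)\cup\{\infty\}$ are compact and metrizable. Every countable subset of~$K$ is contained in some~$K_\alpha$. So is every compact subset of $L^e$, and therefore so is the support of every measure on~$K$. To prove that $K$ is Fr\'echet-Urysohn, it thus suffices to check that it is countably tight.

Let $A\sub K$ be $\omega$-closed. Then each $A\cap K_\alpha$ is compact, so $A\cap L^e$ is closed in~$L^e$. If $\infty\in A$, it follows that $A$ is closed. Suppose that $\infty\notin A$. Then each $A\cap([0,\alpha]\times L)$ is compact, so the image $Z$ of $A$ in $G^e$ is closed. Each $A_\beta$ is a compact subset of~$L$, so each $Z_\beta$ is nowhere dense. By Lemma~\ref{lem:full}, $A\sub K_\alpha$ for some~$\alpha$, and again $A$ is closed.

{\em Step~3. The measures.} For $\beta<\omega_1$, let $\mu_\beta\in P(K)$ be the image of $\lambda$ under $t\mapsto(\beta,t)$, and let $\mu_{\omega_1}$ be the Dirac measure at~$\infty$. Fix $f\in C(K)$. The invariance of $\lambda$ gives
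$$
	\mu_\beta(f)=\int_Lf(\varphi_\alpha^{-1}(\beta,t))\,d\lambda(t)
	\quad\text{for all }\beta\leq\alpha<\omega_1.
$$
By dominated convergence, $\beta\mapsto\mu_\beta(f)$ is continuous on each $[0,\alpha]$. Also, $f=f(\infty)$ outside some~$K_\alpha$, so $\mu_\beta(f)=f(\infty)$ for all large~$\beta$. Hence $\beta\mapsto\mu_\beta$ embeds $[0,\omega_1]$ into~$P(K)$.

Finally, the closed convex sets
$$
	\{f\in C(K):\, f(\infty)=0 \text{ and } \mu_\beta(f)=\lambda(L_0) \text{ for all }\beta\leq\alpha\},\quad\alpha<\omega_1,
$$
decrease and have empty intersection. The one indexed by $\alpha$ contains the characteristic function of the compact open set $\varphi_\alpha^{-1}([0,\alpha]\times L_0)$. So $C(K)$ fails property~(C).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:B}(ii)]
Put $\sigma_\alpha(\beta):=(-1)^{p_1e_\alpha(\beta)}$ for $\beta\leq\alpha$ and $\sigma_\alpha(\beta):=0$ for $\beta>\alpha$. Let $X$ be the space of countably supported functions $f:\omega_1\to\R$ such that $\sigma_\alpha f$ is continuous on $[0,\alpha]$ for all $\alpha<\omega_1$, with the supremum norm. By~(a), we have $\sigma_\alpha\in X$, and multiplication by $\sigma_\alpha$ is an isometry from $C([0,\alpha])$ onto the subspace $X_\alpha$ of functions supported in~$[0,\alpha]$. As $X=\bigcup_\alpha X_\alpha$, it follows that $X^*=\ell_1(\omega_1)$, the unit vectors being the evaluations $d_\beta(f):=f(\beta)$. Each $X_\alpha$ has separable dual, so bounded sequences in $X$ have weakly Cauchy subsequences. The Schur property of $X^*$ then gives $\mathcal{L}(X,X^*)=\mathcal{K}(X,X^*)$.

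In either $X\iten X$ or $X\pten X$, the closed convex sets
$$
	\{u:\, (d_\beta\otimes d_\beta)(u)=1\text{ for all }\beta\leq\alpha\},\quad \alpha<\omega_1,
$$
decrease, and the one indexed by $\alpha$ contains $\sigma_\alpha\otimes\sigma_\alpha$. Their intersection is empty, because for each $u$ we have $(d_\beta\otimes d_\beta)(u)=0$ for all large~$\beta$. So both tensor products fail property~(C).

Suppose that $X$ fails property~(C). By Pol's theorem and a translation, there is a bounded, convex, $\omega$-closed set $A\sub X^*$ with $0\in\overline{A}\setminus A$. Since $X_\alpha$ is separable, some sequence in $A$ tends to $0$ pointwise on~$X_\alpha$. Any of its cluster points is an element of $A$ supported in $(\alpha,\omega_1)$.

Let $C:=\{\beta:A\cap\R d_\beta\neq\emptyset\}$. Suppose that $\alpha_0<\alpha_1<\cdots$ have supremum $\delta$ and that $\psi_k\in A$ is supported in $(\alpha_k,\alpha_{k+1}]$. For $f\in X$, the continuity of $\sigma_\delta f$ at $\delta$ gives
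$$
	\psi_k(f)-\psi_k(\sigma_\delta)\,\sigma_\delta(\delta)f(\delta)\to 0.
$$
So every cluster point of $(\psi_k)$ is a multiple of~$d_\delta$, and $\delta\in C$. This shows that $C$ is closed and, by the previous paragraph, unbounded.

For $\beta\in C$, the set $\{t\in\R:td_\beta\in A\}$ is convex and omits~$0$. So its elements have a common sign $s(\beta)\in\{-1,1\}$. We claim that $s\sigma_\alpha$ is locally constant on $C\cap[0,\alpha]$ for every~$\alpha$. Let $\beta_k\to\delta$ in this set and choose $t_k$ with $t_kd_{\beta_k}\in A$. If $t$ is the limit of a subsequence of the bounded sequence $(t_k\sigma_\alpha(\beta_k))$, then $t_kd_{\beta_k}\to t\sigma_\alpha(\delta)d_\delta$ along it. This limit belongs to~$A$, so $t$ is non-zero and has sign $s(\delta)\sigma_\alpha(\delta)$. Hence $s(\beta_k)\sigma_\alpha(\beta_k)=s(\delta)\sigma_\alpha(\delta)$ for all large~$k$, as claimed. The singletons $Z_\beta:=\{i\in\mathbb{Z}_2:(-1)^i=s(\beta)\}$ now contradict~(b).
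\end{proof}

\section{Questions}\label{section:Questions}

The results above leave the following problems open.

\begin{enumerate}
\item[(a)] Can the consistency of the conclusion of Theorem~\ref{theo:main} be proved without large cardinals?
\item[(b)] Is there a ZFC counterexample to the question of Ruess and Werner? Under PFA, such a tensor product would have density greater than $\omega_1$ and sequential dual ball.
\item[(c)] Does MA+$\neg$CH imply that $B_{(X\iten Y)^*}$ is countably tight whenever $B_{X^*}$ and $B_{Y^*}$ are? The space in Theorem~\ref{theo:B}(ii) does not settle this, since $\{\pm d_\beta:\beta<\omega_1\}$ is $\omega$-closed but not closed in its dual ball.
\end{enumerate}

\end{document}
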